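\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem 4.1}
\newtheorem*{theoremB}{Theorem 3.1}
\newtheorem*{theoremC}{Theorem 5.1}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\In}{\operatorname{in}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The Koszul projections of the Veronese from a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which projections of the $d$-th Veronese embedding of $\mathbb P^{n-1}$ from a point have a Koszul coordinate ring, for all $n$ and $d$ and over every field. If $\ell$ is the cactus rank of the center, the ring is Koszul unless $\ell=3$, or $(d,\ell)=(3,2)$, or $(d,\ell)=(2,4)$. The proof uses families of modules over the polynomial ring whose Veronese modules are essentially closed under taking syzygies. The same method applies to general projections from linear spaces of large dimension. Finally, we show that the Rees algebra of the pinched Veronese is a quadratic toric ring with an isolated singularity which is not Koszul.
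\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. A standard graded $k$-algebra is \emph{Koszul} when the minimal free resolution of $k$ over it is linear. Such an algebra is quadratic, that is, defined by forms of degree two. The Veronese subrings of $S=k[x_1,\dots,x_n]$ are among the first examples. Much less is known about their subalgebras, even when a single generator is left out.

Fix $n,d\ge2$ and let $D_j$ be the dual of $S_j$. For a subspace $\Phi\subset D_d$ let $R_\Phi$ be the algebra generated by $\Phi^\perp\subset S_d$. It is the coordinate ring of the projection of the Veronese variety from $\mathbb P(\Phi)$. We write $R_F$ when $\Phi$ is spanned by one element $F\neq0$. The \emph{pinched Veronese} is the case where $n=d=3$ and $F$ is dual to the monomial $x_1x_2x_3$.

Caviglia \cite{C} proved that the pinched Veronese is Koszul, settling a question of Sturmfels. His theorem has been extended in two directions. Caviglia and Conca \cite{CC} classified the Koszul algebras $R_F$ for $n=d=3$, in characteristic different from $2$ and $3$. Tancer \cite{T} treated the dual of $x_1\cdots x_n$, and Vu \cite{V} the duals of all monomials. The toric case does not imply the general one by degeneration, as is seen already for smooth plane cubics \cite[Remark 4.3]{CC}. The usual tools have limits here as well: Berghofer \cite{Be} has shown that the pinched Veronese admits no Koszul filtration.

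In Section 4 we give the complete classification. The \emph{cactus rank} $\ell(F)$ is the least length of a finite subscheme $Z\subset\mathbb P^{n-1}_{\bar k}$ such that $F$ vanishes on the forms of degree $d$ in the ideal of $Z$.

\begin{theoremA}
Let $k$ be any field, $n,d\ge2$ and $0\ne F\in D_d$. Then $R_F$ is Koszul if and only if none of the following holds:
\[
{\rm(i)}\ \ \ell(F)=3;\qquad {\rm(ii)}\ \ d=3,\ \ell(F)=2;\qquad {\rm(iii)}\ \ d=2,\ \ell(F)=4.
\]
In cases {\rm(i)} and {\rm(ii)} the algebra $R_F$ is not quadratic.
\end{theoremA}

So for $d\geq3$ the algebra $R_F$ is Koszul exactly when it is quadratic. The theorem contains the Koszulness results of \cite{C,CC,T,V}, and it answers the Koszul part of a question of Caviglia and Conca on cones (Remark \ref{cones}). For larger centers we have a sufficient condition, which we do not claim to be sharp.

\begin{theoremB}
Let $d\ge5$. If $T^3\otimes\Phi\to D_{d-3}$ is injective for some two-dimensional $T\subset S_1$, then $R_\Phi$ is Koszul. This applies to a general $\Phi$ with $4\dim\Phi\le\dim S_{d-3}$.
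\end{theoremB}

The pinched Veronese was studied in \cite{C} as the first test for the question whether quadratic toric rings with an isolated singularity are Koszul. The answer to that question is no.

\begin{theoremC}
The Rees algebra of the ideal of $k[X,Y,Z]$ generated by the cubic monomials other than $XYZ$ is a quadratic toric ring with an isolated singularity, and it is not Koszul.
\end{theoremC}

This ring is not normal, so it says nothing about the projectively normal case.

Our main tool, Proposition \ref{filtration}, is modelled on the Koszul filtrations for modules of \cite{C}. We combine them with the induction on Veronese modules used in \cite{ABH,CHTV,Bl}. For ternary cubics we rely on the construction in \cite{CC}.

\section{Initial algebras and filtrations of Veronese modules}

Field extensions do not affect the properties we study, so we assume that $k$ is algebraically closed. Put $V=S_1$ and $\mm=(V)$. A \emph{pencil} is a two-dimensional subspace of $V$. A product of subspaces means the span of the products.

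The ring $S$ acts on $\bigoplus D_j$ by $(gF)(f)=F(gf)$. For $p\in D_1$ we write $p^{[j]}\in D_j$ for the evaluation at $p$. The \emph{rank} of $\psi\in D_j$, $j\ge1$, is $\dim V\psi=\dim S_{j-1}\psi$. The elements of rank one are the $p^{[j]}$ with $p\neq0$.

For a finitely generated graded $S$-module $N$ we put $N^{(d)}=\bigoplus_jN_{jd}$, and $\reg N$ is the regularity over $S$. For $U\subset S_e$ we put $\la U\ra=(U)(e)$, a module generated in degree $0$. If $VU=S_{e+1}$ then $\reg\la U\ra\le1$.

Fix $\Phi\subset D_d$ and let $W=\Phi^\perp$. We work over the graded ring
\[
A=k\oplus W\oplus S_{2d}\oplus S_{3d}\oplus\cdots
\]
with the modules $M_e=\la S_e\ra^{(d)}=\bigoplus_{j\ge0}S_{jd+e}$, for $1\le e\le d-1$. A module is \emph{linear} if it is generated in degree $0$ and has a linear resolution. If $k$ is linear over $A$, then $A$ is generated in degree one, so $A=R_\Phi$ and this algebra is Koszul. For a graded $A$-module $M$ set
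\[
r_i(M)=\sup\{j-s : \tor^A_s(M,k)_j\ne0,\ s\le i\}.
\]
We use freely that an upper bound on $r_i$ passes to extensions, and that an exact sequence $\cdots\to L_1\to L_0\to M\to0$ gives $r_i(M)\le\max_s(r_{i-s}(L_s)-s)$. In particular, if $A'$ is a quotient of $A$ with $r_i(A')\le0$, then $r_i(M)\le0$ for every linear $A'$-module $M$.

Let $P(i)$ be the statement that $r_i(k)\le0$ and $r_i(M_e)\le0$ for all $1\le e\le d-1$. It is vacuous for $i<0$.

\begin{lemma}\label{basic}
Assume $P(i)$, and let $N$ and $G$ be finitely generated graded $S$-modules.
\begin{enumerate}
\item If $\reg N\le d-1$, then $r_i(N^{(d)})\le1$.
\item If $N$ is a quotient of $G$, $\reg G\le d-1$ and $\reg N\le d-2$, then $r_{i+1}(N^{(d)})\le\max(r_{i+1}(G^{(d)}),0)$.
\item If $r_{i+1}(M_1)\le0$, then $P(i+1)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $S^{(d)}/A$ is a sum of copies of $k(-1)$, so $r_i(S^{(d)})\le1$. If $d\nmid a$, then $S(-a)^{(d)}=M_e(-\lceil a/d\rceil)$ for some $e$. Hence $r_i(S(-a)^{(d)})\le\lfloor a/d\rfloor+1$ for every $a$. In the $s$-th term of the minimal resolution of $N$ we have $a\le d-1+s$, so this bound is at most $s+1$. This proves (1). For (2), apply (1) to the kernel of $G\to N$. For (3), note that $k$ and $\la S_e\ra$ have regularity $0$ and are quotients of sums of copies of $\la V\ra$.
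\end{proof}

\begin{definition}
We call $\Phi$ (or $F$, if $\Phi=kF$) \emph{good} if $M_1$ is linear over $A$.
\end{definition}

By Lemma \ref{basic}(3), if $\Phi$ is good then $R_\Phi$ is Koszul. The next two lemmas move this property from one center to another.

Fix a total order on the monomials of $S$ compatible with multiplication, and let $\In(\cdot)$ denote the span of the initial monomials of a subspace. If $\Phi=kF$ and $\mu$ is the smallest monomial with $F(\mu)\ne0$, then $\In(W)$ is spanned by the monomials of degree $d$ other than $\mu$.

\begin{lemma}\label{initial}
If the dual of $\mu$ is good, so is $F$. If $\In(R_F)$ is a standard graded Koszul algebra, so is $R_F$.
\end{lemma}

\begin{proof}
Let $R$ be $A$ or $R_F$, and let $M$ be $M_1$ or $k$. The order gives a filtration of the bar complex computing $\tor^R(M,k)$, finite in each degree. The associated graded complex is the bar complex of $\In(M)$ over $\In(R)$. So $\dim\tor_i^R(M,k)_j\le\dim\tor_i^{\In(R)}(\In(M),k)_j$.
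\end{proof}

\begin{lemma}\label{reduction}
Let $J$ be a homogeneous ideal generated in degrees at most $d-2$, with $\reg J\le d-1$ and $J_d\subset W$. If $k$ and $(S/J)(1)^{(d)}$ are linear over $A'=A/J^{(d)}$, then $\Phi$ is good.
\end{lemma}

\begin{proof}
The $A'$-module $M'=M_1/(\mm J)(1)^{(d)}$ is an extension of $(S/J)(1)^{(d)}$ by a sum of copies of $k$, so it is linear. Let $E$ be the kernel of the surjection $J\otimes_kV\to(\mm J)(1)$, with $V$ placed in degree $0$. Since $J/\mm J$ lives in degrees at most $d-2$, we have $\reg\mm J\le d-1$, and so $\reg E\le d-1$.

By the snake lemma $A\otimes V\to M_1$ is onto, and its kernel $K$ is an extension of $K'=\ker(A'\otimes V\to M')$ by $E^{(d)}$. Assume $P(i)$. Lemma \ref{basic}(1) gives $r_i(E^{(d)})\le1$ and $r_i(J^{(d)})\le1$. Thus $r_i(A')\le0$, and $r_i(K')\le1$ because $K'(1)$ is linear over $A'$. Therefore $r_{i+1}(M_1)\le0$, and $P(i+1)$ follows.
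\end{proof}

\begin{definition}\label{deffil}
Let $\mathbf F$ be a family of finitely generated graded $S$-modules, each generated in degree $0$ and of regularity at most $d-1$. A module is \emph{covered} by $\mathbf F$ if it has regularity at most $d-2$ and is a quotient of a finite direct sum of members of $\mathbf F$. We call $\mathbf F$ a \emph{Veronese filtration} for $\Phi$ if:\\
1) $\la T\ra\in\mathbf F$ for some pencil $T$.\\
2) For every $G\in\mathbf F$ there is an exact sequence $0\to K(-1)\to A^b\to G^{(d)}\to0$ in which $K$ has a finite filtration with factors $N^{(d)}$, where each $N$ belongs to $\mathbf F$ or is covered by $\mathbf F$.
\end{definition}

Since $\la T\ra$ maps onto $S/(T)$, a module killed by $T$ and generated in degree $0$ is a quotient of a sum of copies of $\la T\ra$.

\begin{proposition}\label{filtration}
If $\Phi$ has a Veronese filtration, then it is good.
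\end{proposition}

\begin{proof}
Assume $P(i)$ and $r_i(G^{(d)})\le0$ for all $G\in\mathbf F$. By Lemma \ref{basic}(2) we have $r_i(N^{(d)})\le0$ for every covered $N$. Condition 2) then gives $r_{i+1}(G^{(d)})\le0$ for all $G\in\mathbf F$. By Lemma \ref{basic}(2) again, $r_{i+1}(N^{(d)})\le0$ for every covered $N$. The module $\la V\ra/\la T\ra$ is covered, so $r_{i+1}(M_1)\le0$ and $P(i+1)$ holds.
\end{proof}

The point of using pencils is that the syzygy module of $\la T\ra$ is $S(-1)$. If $T\otimes\Phi\to D_{d-1}$ is injective, this module maps onto $(S_d/W)^2$ in degree $d$, and we obtain an exact sequence
\begin{equation}\label{pencil}
0\to K_T(-1)\to A^2\to\la T\ra^{(d)}\to0,\qquad K_T=U_T\oplus S_{2d-1}\oplus S_{3d-1}\oplus\cdots,
\end{equation}
where $U_T=(T\Phi)^\perp=\{g\in S_{d-1}:gT\subset W\}$.

Let $d\ge3$. We call a two-dimensional subspace $\Psi\subset D_{d-1}$ \emph{admissible} if all its nonzero elements have rank at least $2$ and one of them has rank at least $3$.

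\begin{lemma}\label{admissible}
Let $\Psi$ be admissible and $U=\Psi^\perp\subset S_{d-1}$.
\begin{enumerate}
\item $VU=S_d$.
\item If $G\in D_{d-1}$ and $vG\in v\Psi$ for general $v\in V$, then $G\in\Psi$.
\item The variety $\mathcal Z=\{(h,v)\in S_{d-2}\times V:hv\in U\}$ is irreducible, and the products $hv$ with $(h,v)\in\mathcal Z$ span $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $0\ne G\in D_d$ and $VG\subset\Psi$. Elements of $VG$ have rank at most the rank of $G$, which is $\dim VG$. So either $\Psi$ has an element of rank one, or $\Psi=VG$ has no element of rank greater than two. Both are excluded.

(2) Suppose that $G\notin\Psi$. In the plane $\mathbb P(\Psi+kG)$ the closed locus of rank at most $1$ misses the line $\mathbb P(\Psi)$, so it is finite. The locus of rank at most $2$ has dimension at most one. An element of rank $s$ is killed by an $(n-s)$-dimensional subspace of $V$. Hence the $v$ that kill a nonzero element of $\Psi+kG$ form a set of dimension at most $n-1$, against the hypothesis.

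(3) By the same count, the locus where $\dim v\Psi\le1$ has codimension at least $2$ in $V$, and the locus where $v\Psi=0$ has codimension at least $3$. The part of $\mathcal Z$ over these loci therefore has codimension at least $3$ in $S_{d-2}\times V$. The rest of $\mathcal Z$ is a vector bundle. Since $\mathcal Z$ is defined by two equations, it is irreducible. If $G$ vanishes on all the products, then $vG\in v\Psi$ for all $v$, and (2) applies.
\end{proof}

Thus if $\Phi=kF$ and $TF$ is admissible, then $K_T=\la U_T\ra^{(d)}$ and $\reg\la U_T\ra\le1$. In that case
\begin{equation}\label{cover}
\la U_T\ra\text{ is covered once $U_T$ is a sum of spaces $hT'$ with $\la T'\ra\in\mathbf F$.}
\end{equation}

\section{Projections from a linear space}

Here a single pencil suffices.

\begin{theorem}\label{linear}
Let $d\ge5$. If $T^3\otimes\Phi\to D_{d-3}$ is injective for some pencil $T$, then $\Phi$ is good, and so $R_\Phi$ is Koszul. This applies to a general $\Phi$ with $4\dim\Phi\le\dim S_{d-3}$.
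\end{theorem}

\begin{proof}
Let $E$ be the graded $k[T]$-module with $E_j=(T^{d-j}\otimes\Phi)^*$ for $j\le d$ and $E_j=0$ for $j>d$. It is a sum of copies of the graded dual of $k[T]$. So $TE_j=E_{j+1}$, and its first Koszul homology on a basis $t_1,t_2$ of $T$ vanishes. Define a $k[T]$-linear map $\rho:S\to E$ by $\rho(g)(\tau\otimes F)=F(g\tau)$. By hypothesis $\rho$ is onto in degree $d-3$, so $\rho(T^aS_{d-3})=E_{d-3+a}$ for all $a\geq0$. In particular \eqref{pencil} holds. Let $U=(\ker\rho)_{d-2}$. We obtain
\begin{equation}\label{a}
S_{d-2}=U+TS_{d-3},\qquad S_{d-1}=U_T+TS_{d-2}.
\end{equation}
We also claim that
\begin{equation}\label{b}
\ker\rho\cap T^aS_{d-2}=T^aU\quad\text{for all }a\ge0 .
\end{equation}
Let $a\geq1$ and let $g=t_1g_1+t_2g_2\in\ker\rho$, with $g_i\in T^{a-1}S_{d-2}$. There is $f\in T^{a-1}S_{d-3}$ with $\rho(g_1)=t_2\rho(f)$ and $\rho(g_2)=-t_1\rho(f)$. Then $g=t_1(g_1-t_2f)+t_2(g_2+t_1f)$, and \eqref{b} follows by induction.

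The first equality in \eqref{a} gives $S_{d+1}=(U)_{d+1}+T^3S_{d-2}$. Since $E_{d+1}=0$, \eqref{b} gives $T^3S_{d-2}=T^3U$. So $(U)_{d+1}=S_{d+1}$, and the ideal $(TU)$ agrees with $(T)$ in degrees at least $d+2$. Hence $\reg\la TU\ra\le3\le d-2$. By \eqref{a}, and by \eqref{b} for $a=1$, we have $K_T/\la TU\ra^{(d)}=N^{(d)}$ with $N=(S/(T))_{\ge d-1}(d-1)$. Both $\la TU\ra$ and $N$ are covered by $\{\la T\ra\}$, which is therefore a Veronese filtration.

The hypothesis is an open condition on $\Phi$. Given $c$ with $4c\le\dim S_{d-3}$, take general points $p_{ab}$ with $1\le a\le c$ and $1\le b\le4$, and let $F_a=\sum_bp_{ab}^{[d]}$. The $p_{ab}^{[d-3]}$ are linearly independent. So a relation $\sum\tau_aF_a=0$ with $\tau_a\in T^3$ forces each binary cubic $\tau_a$ to have four distinct zeros. Thus the span of the $F_a$ satisfies the hypothesis.
\end{proof}

\section{Projections from a point}

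The proof of the classification has three parts. We first show that $F$ is good when $d\ge3$ and $\ell(F)\ge4$. After removing the superfluous variables, we do this according to the number of variables left (Claims \ref{cubic}--\ref{all}). For $d=2$ pencils are too small, and we replace them by triples of orthogonal linear forms (Claim \ref{quadric}). The remaining centers have small cactus rank and are handled directly (Claims \ref{small} and \ref{negative}).

\begin{theorem}\label{main}
Let $k$ be any field, $n,d\ge2$ and $0\ne F\in D_d$. Then $R_F$ is Koszul if and only if none of the following holds:
\[
{\rm(i)}\ \ \ell(F)=3;\qquad {\rm(ii)}\ \ d=3,\ \ell(F)=2;\qquad {\rm(iii)}\ \ d=2,\ \ell(F)=4.
\]
In cases {\rm(i)} and {\rm(ii)} the algebra $R_F$ is not quadratic.
\end{theorem}

Let $I$ be the annihilator of $F$ in $S$, so that $I_d=W$. The element $F$ is also a functional on the polynomial ring $S/(I_1)$. If $d\ge3$ and $F$ is good over that ring, then it is good over $S$, by Lemma \ref{reduction} with $J=(I_1)$.

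\begin{claim}\label{cubic}
If $n=d=3$ and $W=(q_1,q_2,q_3)_3$ for a regular sequence of quadrics, then $F$ is good.
\end{claim}

\begin{proof}
Give $S[y_1,y_2,y_3]$ the standard bigrading, and let $f_i$ be the minor of $\left(\begin{smallmatrix}q_1&q_2&q_3\\y_1&y_2&y_3\end{smallmatrix}\right)$ omitting column $i$. Let $C=S[y]/(f_1,f_2)$, so that $\mathcal R=C/f_3C$ is the Rees algebra of $Q=(q_1,q_2,q_3)$. Write $N_\Delta=\bigoplus_jN_{(j,j)}$. The ring $S/Q^j$ vanishes in degrees above $2j+1$, so $\mathcal R_\Delta=A$ and $\mathcal R(1,0)_\Delta=M_1$. The following facts are proved over any field in \cite[2.1, 2.2, 3.1, 3.2]{CC}:
\begin{itemize}
\item $0:_Cf_3=(q_3,y_3)$ and $0:_Cy_3=(f_3)$;
\item $C(1,0)_\Delta$ is linear over $C_\Delta$;
\item $\reg_{C_\Delta}A=1$, and hence an $A$-module that is linear over $C_\Delta$ is linear over $A$.
\end{itemize}
Let $E=C/(q_3,y_3)$. The kernel of $C/y_3C\to E$ lives in bidegrees $(a,0)$ with $a\geq2$, so $(C/y_3C)_\Delta=E_\Delta$. Multiplication by $f_3$ and by $y_3$ gives exact sequences
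\[
0\to E_\Delta(-1)\to C(1,0)_\Delta\to M_1\to0,\qquad 0\to M_1(-1)\to C_\Delta\to E_\Delta\to0 .
\]
By simultaneous induction on the homological degree, $M_1$ and $E_\Delta$ are linear over $C_\Delta$. So $M_1$ is linear over $A$.
\end{proof}

\begin{claim}\label{ternary}
If $n=3$, $d\ge4$, $I_1=0$ and $\dim I_2\le2$, then $F$ is good.
\end{claim}

\begin{proof}
\emph{Case 1: $\dim I_2\le1$.} Let $\mathbf F$ consist of the $\la T\ra$, where $T$ is a pencil with $(T)_2\cap I_2=0$. This says that the base point $p$ of $T$ is not on the conic defined by $I_2$, if there is one. For such a $T$, every nonzero element of $\Psi=TF$ has rank $3$.

Suppose that $G\in D_{d-1}$ vanishes on every space $hT'\subset U_T$ with $\la T'\ra\in\mathbf F$. This means that $T'G\subset T'TF$ for all such $T'$. Take a general $v\in V$, and let the base point of $T'$ be a general point of the line $v=0$. Then $vG=gF$ with $g\in T'T\subset(T)_2$. There is only one $g\in(T)_2$ with $gF=vG$, so $g$ vanishes on the whole line as well as at $p$. Thus $g\in vT$ and $vG\in v\Psi$. Lemma \ref{admissible}(2) gives $G\in\Psi$. By \eqref{cover}, $\mathbf F$ is a Veronese filtration.

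\emph{Case 2: there is an ideal $J\subset I$ with $J_2=I_2$, generated in degrees at most $d-2$, such that $C=S/J$ is Cohen--Macaulay with Hilbert function $1,3,4,4,\dots$.} This includes the case where $I_2$ is spanned by a regular sequence of length two. We have $\reg J=3$, and we check the remaining hypothesis of Lemma \ref{reduction}.

Choose a linear nonzerodivisor $x$ on $C$, and identify each $C_j$, $j\ge2$, with $O=C/(x-1)$. Then $F$ gives a functional $\phi$ on $O$, and the form $\phi(ab)$ is nondegenerate because $I_2=J_2$. So $\bar W=\ker\phi$ is not an ideal, and it contains a unit $w$. This element is regular on $A'=A/J^{(d)}$ and on $M=C(1)^{(d)}$, and
\[
\bar A=A'/wA'=k\oplus\bar W/kw\oplus O/w\bar W,\qquad \bar M=M/wM=C_1\oplus O/wC_1 .
\]
The product on $\bar A_1$ is induced by the nondegenerate form $\phi(ab/w)$, for which $\bar W=w^\perp$. So $\bar A$ is Gorenstein with Hilbert function $1,2,1$. It is a complete intersection of two quadrics, hence Koszul.

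It also follows that $w^{-1}\bar W$ generates the algebra $O$. As $C_1$ is a proper subspace containing a unit, it is not an ideal, and so $\bar WC_1\not\subset wC_1$. Hence $\bar M$ has a cyclic submodule $\bar A/(a)$, with $0\neq a\in\bar A_1$, and the quotient is $k^2$. The annihilator of any nonzero element of $\bar A_1$ is generated by one element of $\bar A_1$, so $\bar A/(a)$ is linear. Therefore $k$ and $\bar M$ are linear over $\bar A$, and $k$ and $M$ are linear over $A'$.

\smallskip
It remains to treat the case $I_2=z\pp_1$, where $z\in V$ and $\pp$ is the ideal of a point $p$. We may normalize $zF=p^{[d-1]}$. Put $J=z\pp$, and note that $I_j\cap(z)=J_j$ for $j\le d$.

\emph{Case 3: $d\ge5$.} If $I_3=J_3$, then $T^3\cap I=0$ for any pencil $T\not\ni z$, and Theorem \ref{linear} applies. Otherwise take $c\in I_3\setminus J_3$. Then $c\notin(z)$, and $c\in\pp$ because $cz\in I_4$. The exact sequence
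\[
0\to S(-4)\to\pp(-1)\oplus S(-3)\to J+(c)\to0
\]
shows that $J+(c)$ satisfies the conditions of Case 2.

\emph{Case 4: $d=4$.} Consider the pencils $T$ with $z\notin T$ and $T\ne\pp_1$. They span $V$. For such a $T$ and $0\ne t\in T$, the rank of $tF$ is $2$ if $t\in\pp$ and $3$ otherwise. So $TF$ is admissible. Moreover $TV+J_2=S_2=T^2+zV$.

Since $\dim S_2/I_2=4$, there is $h\in S_2\setminus I_2$ with $hT^2\subset W$. We have $h(p)\ne0$, for otherwise $hF$ would vanish on $T^2+zV$. We also have $h\notin(z)$, for otherwise $hF$ would be a nonzero multiple of $p^{[2]}$, which does not vanish on $T^2$. Thus $h$ is regular on $S/J$, and $J+(h)$ agrees with $(z,h)$ in degrees at least $3$. Let $\mathbf F$ consist of the modules $\la T\ra$ and $S/(z,h)$ so obtained.

The space $U'=J_3+hT$ has dimension $7$ and lies in $U_T$, which has dimension $8$. Also $VU'=J_4+hS_2=(z,h)_4$. So $\la U'\ra$ has regularity at most $1$, and it is covered because $J_3=VJ_2$. The module $\la U_T\ra/\la U'\ra$ is cyclic, is killed by $z$ and $h$, and has Hilbert function $1,2,2,\dots$. It is therefore $S/(z,h)$. This checks condition 2) of Definition \ref{deffil} for $\la T\ra$.

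Modulo $J$, the space $(z,h)_4$ is $h(S/J)_2$, which has dimension $4$ and is not contained in $W$. So $A$ maps onto $(S/(z,h))^{(4)}$, and $U''=W\cap(z,h)_4$ equals $J_4+hT^2$. Since $VU''=(z,h)_5$, the kernel of this map is $\la U''\ra^{(4)}(-1)$, and $\la U''\ra$ is covered. Thus $\mathbf F$ is a Veronese filtration.
\end{proof}

Claims \ref{cubic} and \ref{ternary} show in particular that the dual of $x_1^{d-2}x_2x_3$ is good for all $d\ge3$ and $n\ge3$.

\begin{claim}\label{many}
If $d\ge3$, $n\ge4$ and $I_1=0$, then $F$ is good.
\end{claim}

\begin{proof}
We first show that $tF$ has rank at least $3$ for general $t\in V$. The spaces $E_t=S_{d-2}\,tF\subset D_1$, for $t$ general, span $D_1$. Two of them have the nonzero subspace $S_{d-3}\,tt'F$ in common. If they had dimension at most $2$, they would define pairwise incident lines in $\mathbb P(D_1)$, not all in one plane. These lines would pass through a common point $p$. Then $S_{d-3}\,tt'F\subset kp$ for general, hence all, $t$ and $t'$. This contradicts $S_{d-1}F=D_1$.

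Let $\Sigma\subset\mathbb P(V)$ be the closed set of those $v$ for which $vF$ has rank one, say $vF=p_v^{[d-1]}$. Distinct points $v,v'$ of $\Sigma$ give independent $p_v,p_{v'}$. As $vv'F$ is a multiple of both $p_v^{[d-2]}$ and $p_{v'}^{[d-2]}$, it is zero.

Suppose that $\Sigma$ is infinite, and take distinct points $v,v'$ on an irreducible curve in $\Sigma$. By continuity $v^2F=v'^2F=0$ as well. So $v-v'$ vanishes at $p_v$ and $p_{v'}$. Choose coordinates with $x_3=v-v'$, $p_v=(1,1,0,\dots,0)$ and $p_{v'}=(1,0,\dots,0)$. The monomials divisible by $x_3$ on which $F$ is nonzero are the $x_1^ax_2^bx_3$ with $b\ge1$. Lemma \ref{initial}, for the opposite of a lexicographic order with $x_3>x_1>x_2$, reduces us to the dual of $x_1^{d-2}x_2x_3$, which is good.

Suppose now that $\Sigma$ is finite. Let $\Omega\subset V$ be the dense open set of those $t$ such that $tF$ has rank at least $3$ and $t(p_\sigma)\ne0$ for all $\sigma\in\Sigma$. Let $\mathbf F$ consist of the $\la T\ra$, where $T$ is a pencil that meets $\Omega$ and contains no point of $\Sigma$. For such a $T$ the space $TF$ is admissible.

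The irreducible variety $\mathcal Z$ of Lemma \ref{admissible} maps onto both of its factors. So a general $(h,v)\in\mathcal Z$ has $v\in\Omega$ and $h(p_\sigma)\ne0$ for all $\sigma\in\Sigma$. The space $\{v':hv'\in U_T\}$ has dimension at least $n-2\ge2$, so it contains a pencil $T'\ni v$. For $t\in T\cap\Omega$ and $\sigma\in\Sigma$ we have $F(h\sigma t)=h(p_\sigma)t(p_\sigma)\ne0$. Hence $\sigma\notin T'$, and $\la T'\ra\in\mathbf F$. The products $hv$ span $U_T$, so $\mathbf F$ is a Veronese filtration by \eqref{cover}.
\end{proof}

\begin{claim}\label{all}
If $d\ge3$ and $\ell(F)\ge4$, then $F$ is good.
\end{claim}

\begin{proof}
Passing to $S/(I_1)$ cannot lower $\ell(F)$, so we may assume that $I_1=0$. If $n=2$, then $I_3=0$. This forces $d\ge6$, and Theorem \ref{linear} applies with $T=V$. By Claims \ref{ternary} and \ref{many}, only the case $n=3$, $\dim I_2\ge3$ is left. (For $n=d=3$ one always has $\dim I_2=3$.)

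The elements of $I_2$ have no common factor, since $zV\subset I$ implies $z\in I$. So $I_2$ contains independent $q_1,q_2,q_3$ such that $q_1,q_2$ define a scheme $Z$ of length four. Then $F$ gives a functional on $O_Z$ that vanishes on $q_3S_{d-2}$. This space cannot be the whole ideal $q_3O_Z\neq0$, because $\ell(F)\ge4$. Since $S_2$ maps onto $O_Z$, we must have $d=3$.

If $q_3$ were a zerodivisor on $O_Z$, then $q_3O_Z\cong O_{Z'}$ for a proper subscheme $Z'\subset Z$. As $Z$ has no collinear subscheme of length three, $V$ would map onto $O_{Z'}$, which we have just excluded. Hence $q_1,q_2,q_3$ is a regular sequence. Comparing dimensions gives $W=(q_1,q_2,q_3)_3$, and Claim \ref{cubic} applies.
\end{proof}

For $d=2$ we consider the bilinear form $\beta(u,v)=F(uv)$ on $V$. It is diagonalizable, or else alternating in characteristic two. These normal forms show that $\ell(F)$ is at most the rank of $\beta$. Equality holds because a scheme of length $\ell$ spans at most a $\mathbb P^{\ell-1}$.

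\begin{claim}\label{quadric}
If $d=2$ and $\ell(F)\ge5$, then $R_F$ is Koszul.
\end{claim}

\begin{proof}
If $\beta$ is diagonalizable, let $\mathcal X$ be a set of five orthonormal vectors. Otherwise its rank is at least six, and we let $\mathcal X$ be a basis of a three-dimensional totally isotropic subspace meeting the radical in $0$. In both cases the elements of $\mathcal X$ are pairwise orthogonal and independent modulo the radical. Moreover, any two of them are orthogonal to at least three elements of $\mathcal X$, and any three to at least two.

We prove by induction on $i$ that
\begin{equation}\label{ind}
r_i\big((S/(a,b))^{(2)}\big)\le0\quad\text{and}\quad r_i\big(\la T\ra^{(2)}\big)\le0
\end{equation}
for all distinct $a,b\in\mathcal X$ and all $T$ spanned by three elements of $\mathcal X$.

Assume \eqref{ind} for a given $i$. Call an $S$-module $N$ \emph{small} if it is generated in degree $0$, is killed by two elements $a,b$ of $\mathcal X$, and has $\tor_s^S(N,k)$ in degrees at most $2s$ for all $s$. The last condition can be tested over any quotient of $S$ by linear forms killing $N$. The Veronese modules of a polynomial ring are linear over its Veronese subring \cite{ABH}. So $N^{(2)}$ is linear over $(S/(a,b))^{(2)}$, and
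\begin{equation}\label{s1}
r_i(N^{(2)})\le0\quad\text{for every small }N .
\end{equation}
In particular $r_i(k)\le0$, so \eqref{ind} for all $i$ proves the claim. We also get $r_i(S^{(2)})\le1$. If $T'\subset V$ contains three elements of $\mathcal X$, spanning $T$, then $\la T'\ra/\la T\ra$ has a filtration with small cyclic factors. Consequently
\begin{equation}\label{s2}
r_i(N^{(2)})\le0\quad\text{if }\ 0\to S\to\textstyle\bigoplus_j\la T_j\ra\to N\to0\ \text{ is exact}
\end{equation}
and each $T_j$ contains three elements of $\mathcal X$. To pass to $i+1$, we build the first syzygy of each module in \eqref{ind} from these two kinds of modules.

\emph{The module $S/(a,b)$.} Choose $a^*,b^*\in V$ dual to $a,b$ with respect to $\beta$. Let $U'=a\cdot a^\perp+b\cdot b^\perp$. Since $a$ and $b$ are orthogonal, we have an exact sequence
\[
0\to S\to\la a^\perp\ra\oplus\la b^\perp\ra\to\la U'\ra\to0,
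\]
and $(a,b)/(U')=k[a^*]\,a\oplus k[b^*]\,b$. The space $U=W\cap(a,b)_2$ is spanned by $U'$ and $aa^*-bb^*$. It follows that $(U)$ agrees with $(a,b)$ in degrees at least $3$, and that $\la U\ra/\la U'\ra\cong S/(\{a,b\}^\perp,a^*b^*)$. This last module is small. The map $A\to(S/(a,b))^{(2)}$ is onto with kernel $\la U\ra^{(2)}(-1)$, so \eqref{s1} and \eqref{s2} give the first bound for $i+1$.

\emph{The module $\la T\ra$.} Let $u_1,u_2,u_3\in\mathcal X$ span $T$, and let $u_1^*,u_2^*,u_3^*$ be dual to them. Below, $\{a,b,c\}=\{1,2,3\}$. The syzygy module $Y\subset S^3$ of $\la T\ra$ is generated by the Koszul relations $e_1,e_2,e_3$, of degree one, subject to $\sum u_ae_a=0$. The map $Y_2\to(S_2/W)^3$ is onto; let $Y_2'$ be its kernel. So $A^3\to\la T\ra^{(2)}$ is onto, with kernel $Y'_2\oplus Y_4\oplus Y_6\oplus\cdots$.

Put $T_a=\{u_b,u_c\}^\perp$ and $N=\sum(T_a)e_a\subset Y$. Then $N_2\subset Y'_2$. Since $u_a\in T_a$, the module $N(2)$ is as in \eqref{s2}. Write $S/(T^\perp)=k[y_1,y_2,y_3]$, with $y_a$ the class of $u_a^*$. Then
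\[
Y/N=\textstyle\bigoplus_a\big(k[y_1,y_2,y_3]/(y_a)\big)e_a ,
\]
and $Y_2'/N_2$ is spanned by the three elements $g_a=y_be_c+y_ce_b$. Let $E\subset Y/N$ be the module they generate. It contains $y_b^2e_c=y_bg_a$, so it agrees with $Y/N$ in degrees at least $4$. It is now enough to prove that $E(2)$ is small.

The module $E$ is killed by $T^\perp$, which contains two elements of $\mathcal X$. Since $\reg Y/N=1$, we have $\reg E(2)\le2$, which gives the required bound on $\tor_s$ for $s\ge2$. For $s=1$, give $e_a$ the $\mathbb Z^3$-degree of $y_a$. The $a$-th summand of $Y/N$ lives in the multidegrees $\alpha$ with $\alpha_a=1$. So a minimal relation among the $g_a$ has multidegree at most $(2,2,2)$. The relations in multidegrees $(2,2,2)$ and $(2,2,1)$, and their permutations, are spanned by multiples of
\[
y_by_cg_a=0\qquad\text{and}\qquad y_a(y_ag_a-y_bg_b-y_cg_c)=0 .
\]
Hence the relations of $E(2)$ are generated in degrees at most $2$.
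\end{proof}

\begin{claim}\label{small}
If $\ell(F)=1$, or if $\ell(F)=2$ and $d\ne3$, then $R_F$ is Koszul.
\end{claim}

\begin{proof}
If $\ell(F)=1$, then in suitable coordinates $R_F$ is an algebra of Veronese type, and it has a quadratic Gr\"obner basis \cite[Theorem 14.2]{S}.

Let $\ell(F)=2$, and put $x=x_1$ and $y=x_n$. Let $R_0$ be generated by the monomials of degree $d$ other than $x^{d-1}y$. Its Koszulness is a case of \cite{V}; here is a short proof. Write a monomial of $S^{(d)}$ as a word with the variables in the order $x_1,\dots,x_n$, and cut it into blocks of length $d$. The block $x^{d-1}y$ occurs only for the monomials $x^{ad-1}y^{bd+1}$. If $d\ge4$ and $b\ge1$, we replace the blocks $x^{d-1}y\cdot y^d$ by $x^{d-2}y^2\cdot xy^{d-1}$. Otherwise the monomial is not in $R_0$. So in degree $j\geq1$ the algebra $R_0$ misses one monomial if $d\ge4$, and $j$ monomials if $d=2$.

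This description shows that $R_0/x^dR_0$ has as a basis the monomials of $R_0$ not divisible by $x^d$. The factorizations just described are the lexicographically greatest ones. A word in the generators other than $x^d$ is such a factorization if and only if each of its consecutive pairs is. Indeed, since $d\ne3$, the pair $x^{d-2}y^2\cdot xy^{d-1}$ can have no predecessor and can be followed only by copies of $y^d$. These words thus form a PBW basis, so $R_0/x^dR_0$ is Koszul by \cite{P}. Hence so is $R_0$.

In general $F$ comes from a scheme $Z$ of length two, and we may assume that $Z$ spans the line $x_2=\dots=x_{n-1}=0$. In suitable coordinates, either $F=p^{[d]}-q^{[d]}$ with $p=(1,0,\dots,0,1)$ and $q=(1,0,\dots,0)$, or $F$ is nonzero on $x^{d-1}y$ and possibly on $x^d$, and on no other monomial. In both cases $\In(R_F)\supseteq R_0$ for a suitable order. The image of $W$ in $O_Z$ has dimension one, so $W^j\ne S_{jd}$. If $d=2$, the restriction of $W$ to the line has dimension two, so $W^j$ has codimension at least $j$. Therefore $\In(R_F)=R_0$, and Lemma \ref{initial} applies.
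\end{proof}

\begin{claim}\label{negative}
The algebra $R_F$ is not quadratic in cases {\rm(i)} and {\rm(ii)}, and not Koszul in case {\rm(iii)}.
\end{claim}

\begin{proof}
In case (i) we use the classical trisecant argument. Since $\ell(F)>2$, the system $W$ embeds $\mathbb P^{n-1}$. It maps a scheme of length three into a line, and this line lies on every quadric containing the image. The line is not in the image, because every curve there has degree divisible by $d$.

In the other two cases we may assume that $I_1=0$. Indeed, the corresponding algebra for $S/(I_1)$ is a retract of $R_F$, and retracts inherit both properties. In case (ii) we then have $n=2$, and $R_F$ is the coordinate ring of a plane cubic.

In case (iii) we have $n=4$, and we check that $W^2=S_4$. If $\beta$ is diagonal, $W$ is spanned by the $x_ix_j$ and the $x_i^2-x_j^2$, for $i\neq j$. The first generators give all monomials with exponents at most two. The products $x_ix_j(x_i^2-x_l^2)$ and $(x_i^2-x_j^2)(x_i^2-x_l^2)$ give the others. If $\beta$ is alternating, $W$ is spanned by $x_1x_2-x_3x_4$ and the monomials other than $x_1x_2$ and $x_3x_4$. The latter give all quartic monomials except those like $x_1^3x_2=x_1^2(x_1x_2-x_3x_4)+(x_1x_3)(x_1x_4)$.

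Thus $R_F=A$, with Hilbert series $H(t)=(1+6t+t^2)/(1-t)^4-t$. If $R_F$ were Koszul, then
\[
\frac1{H(-t)}=\frac{(1+t)^4}{1-5t+5t^2+6t^3+4t^4+t^5}
\]
would have nonnegative coefficients. By Pringsheim's theorem it would have a positive real pole. But for $t\ge0$ we have $6t^3\ge2t^2-t/6$, so the denominator is at least $1-\frac{31}6t+7t^2>0$.
\end{proof}

Claims \ref{all}--\ref{negative} together prove Theorem \ref{main}.

\begin{remark}\label{cones}
Caviglia and Conca ask in \cite[Remark 4.4]{CC} whether $R_F$ stays Koszul when one adds to $S$ a variable that kills $F$. It does. If $d=2$ or $\ell(F)\le2$, the cactus rank does not change and Theorem \ref{main} applies. Otherwise $F$ is good by Theorem \ref{main} and Claim \ref{all}, and it stays good by Lemma \ref{reduction}.
\end{remark}

\section{The Rees algebra of the pinched Veronese}

Now let $S=k[X,Y,Z]$, and let $W$ be spanned by the cubic monomials other than $XYZ$. The Rees algebra $\mathcal R=S[Wt]$ is a standard graded toric ring, generated by the twelve monomials $X,Y,Z$ and $wt$, for $w$ a monomial of $W$.

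\begin{theorem}
The algebra $\mathcal R$ is quadratic, has an isolated singularity, and is not Koszul.
\end{theorem}

\begin{proof}
The elements $X,Y,Z,X^3t,Y^3t,Z^3t$ generate an ideal primary to the homogeneous maximal ideal. The localizations
\[
\mathcal R_X=k[X^{\pm1},Y,Z,t],\qquad \mathcal R_{X^3t}=k[(X^3t)^{\pm1},X,Y/X,Z/X]
\]
are regular, and so are the other four by symmetry. So the singularity is isolated.

If the Rees algebra of an ideal generated in one degree is Koszul, then the ideal has a linear resolution \cite[Corollary 3.6]{Bl}. The cubic $XYZ$ lies in the socle of $S/(W)$, so $\reg(W)=4$. Hence $\mathcal R$ is not Koszul.

The algebra $k[W]$ is Koszul, hence quadratic. To see that $\mathcal R$ is quadratic it is therefore enough to prove the following, for each $b\ge1$: the kernel of $S\otimes W^b\to(W^b)$ is generated by the products of $W^{b-1}$ with the linear syzygies of $W$.

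Let $b=1$ and $Q=(X^2,Y^2,Z^2)$. The exact sequence $0\to(W)\to Q\to k(-2)^3\to0$ shows that $\tor_1^S((W),k)$ lives in degree $4$, as required.

For $b\ge2$ we have $(W^b)=\mm^{3b}$. Up to permuting the variables, its syzygies are generated by the elements $X\otimes Yf-Y\otimes Xf$, where $f$ is a monomial of degree $3b-1$. It suffices to write $f=f'g$ with $g\in W^{b-1}$ and $Xf',Yf'\in W$. If $b=2$ and $f$ is $XYZ$ times the square of a variable, take $f'=XY$. In every other case take for $f'$ the square of a variable dividing $f$.
\end{proof}

\begin{thebibliography}{CHTV}

\bibitem[ABH]{ABH} A. Aramova, \c S. B\u arc\u anescu, J. Herzog, \emph{On the rate of relative Veronese submodules}, Rev. Roumaine Math. Pures Appl. \textbf{40} (1995), 243--251.

\bibitem[Be]{Be} E. Berghofer, \emph{The pinched Veronese has no Koszul filtration}, arXiv:2611.21324.

\bibitem[Bl]{Bl} S. Blum, \emph{Subalgebras of bigraded Koszul algebras}, J. Algebra \textbf{242} (2001), 795--809.

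\bibitem[C]{C} G. Caviglia, \emph{The pinched Veronese is Koszul}, J. Algebraic Combin. \textbf{30} (2009), 539--548.

\bibitem[CC]{CC} G. Caviglia, A. Conca, \emph{Koszul property of projections of the Veronese cubic surface}, Adv. Math. \textbf{234} (2013), 404--413.

\bibitem[CHTV]{CHTV} A. Conca, J. Herzog, N. V. Trung, G. Valla, \emph{Diagonal subalgebras of bigraded algebras and embeddings of blow-ups of projective spaces}, Amer. J. Math. \textbf{119} (1997), 859--901.

\bibitem[P]{P} S. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. \textbf{152} (1970), 39--60.

\bibitem[S]{S} B. Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series 8, Amer. Math. Soc., 1996.

\bibitem[T]{T} M. Tancer, \emph{Shellability of the higher pinched Veronese posets}, arXiv:1305.3159.

\bibitem[V]{V} T. Vu, \emph{The Koszul property of pinched Veronese varieties}, arXiv:1309.3033.

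\end{thebibliography}

\end{document}
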